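\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fl}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

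\begin{document}

\title{An effective Chen ranks formula for quasi-projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the effective form of Suciu's Conjecture from arrangement complements to all smooth complex quasi-projective varieties $X$: the Chen ranks of $\pi_1(X)$ are computed by the pencils on $X$ in all degrees $q\geq 5b_1(X)-5$. When $X$ has no irrational pencil we obtain smaller bounds, and we show that they are attained. For complements of projective hypersurfaces with $s\geq 5$ components, the optimal range is $q\geq s-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex quasi-projective variety. A basic question about $G=\pi_1(X)$ is how much of this group is accounted for by the maps from $X$ to curves. We study the question for the \emph{Chen ranks}
\[
\theta_q(G):=\rank\,\Gamma_q(G/G'')/\Gamma_{q+1}(G/G''),
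\]
where $\Gamma_\bullet$ is the lower central series and $G''$ is the second derived subgroup. For curves these numbers are known. If $C$ is an affine curve with $b_1(C)=m$, then $\theta_q(\pi_1(C))=(q-1)\binom{m+q-2}{q}$ for $q\geq 2$, by \cite{Chen}. If $C$ is projective, one subtracts $\binom{m+q-3}{q-2}$.

A \emph{pencil} on $X$ is a surjective morphism $f\colon X\to C_f$, with connected general fibre, onto a smooth curve of negative Euler characteristic. Up to isomorphisms of the base, there are only finitely many. We call $f$ \emph{irrational} if $C_f$ has positive genus. The \emph{Chen ranks formula} is the equality
\begin{equation}\label{eq:formula}
\theta_q\bigl(\pi_1(X)\bigr)=\sum_{f}\theta_q\bigl(\pi_1(C_f)\bigr),
\end{equation}
where $f$ runs over the pencils on $X$.

For the complement of a hyperplane arrangement $\A$, pencils correspond to components of the resonance variety, and \eqref{eq:formula} for large $q$ is Suciu's Conjecture \cite{Su01}. Following work of Schenck--Suciu \cite{SS} and Cohen--Schenck \cite{CS}, it was proved by Aprodu, Farkas, Raicu and Suciu \cite[Theorem 1.1]{AFRS3} in the range $q\geq\max\{2,|\A|-1\}$. Our first result gives a linear range with no hypothesis on $X$.

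\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected complex quasi-projective variety. Then \eqref{eq:formula} holds for all $q\geq\max\{2,\,5b_1(X)-5\}$.
\end{theorem}

This covers, for instance, Milnor fibres and all other finite covers of arrangement complements, as well as complements of toric and elliptic arrangements. The range improves when all pencils have rational base. Let $\overline X$ be a smooth projective compactification of $X$; the number $b_1(\overline X)$ does not depend on its choice.

\begin{theorem}\label{thm:refined}
The formula \eqref{eq:formula} holds in each of the following cases:
\begin{enumerate}
\item $b_1(\overline X)=0$ and $q\geq\max\{2,\,b_1(X)-1\}$;
\item $b_1(\overline X)>0$, there is no irrational pencil on $X$, and $q\geq\max\{3,\,b_1(X)+b_1(\overline X)-2\}$.
\end{enumerate}
\end{theorem}

The complement of a hypersurface in $\mathbb P^N$ with $s$ irreducible components has $b_1=s-1$. Part (1) therefore gives \eqref{eq:formula} for $q\geq\max\{2,s-2\}$, whatever the degrees and singularities of the components. Applied to the projectivization of a central arrangement, it recovers \cite[Theorem 1.1]{AFRS3} with $|\A|-2$ in place of $|\A|-1$. Neither bound in Theorem~\ref{thm:refined} can be lowered.

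\begin{theorem}\label{thm:sharp}
For every $b\geq4$ there are smooth quasi-projective surfaces $X_1$ and $X_2$, with first Betti number $b$ and with no pencils, such that:
\begin{enumerate}
\item $X_1$ is the complement of a plane curve, and $\theta_{b-2}(\pi_1(X_1))\neq0$;
\item $b_1(\overline X_2)=4$, and $\theta_{b+1}(\pi_1(X_2))\neq0$.
\end{enumerate}
\end{theorem}

Thus, for $b_1\geq4$, the best bound valid for all $X$ lies between $b_1+2$ and $5b_1-5$. We do not determine it. The curves in Theorem~\ref{thm:sharp} are not unions of lines, so we make no claim of optimality within the class of hyperplane arrangements.

\medskip

We comment on earlier work. The proof in \cite{AFRS3} shows that the resonance of an arrangement is strongly isotropic. It then applies the main result of \cite{AFRS2}, which computes the Chen ranks of a $1$-formal group with strongly isotropic resonance for $q\geq b_1-1$. Both hypotheses fail for general $X$, and Theorem~\ref{thm:sharp}(2) shows that this range fails too. An asymptotic formula for separable Koszul modules is proved in \cite{AFRS1}, where a Chen ranks formula for K\"ahler groups is conjectured. Without formality, Suciu \cite{Su26} expresses Chen ranks through finite models and computes them for the pure elliptic braid groups. In connection with Theorem~\ref{thm:sharp}, Polevoy and Rogov \cite{PR} construct an affine surface with virtually $3$-step nilpotent fundamental group, and report examples of higher class due to Shimoji. What matters in our examples is the exact value of the degree in terms of $b_1$.

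Our method starts from that of \cite{AFPRW,AFRS2}, namely Bott's theorem applied to a Koszul complex. The relations of the Malcev Lie algebra of $X$ need not be quadratic, so we work on a space of flags and grade by Hodge weight. The general fibre of a pencil supplies a substitute for separability (Lemma~\ref{lem:kernel}), and this leads to Theorem~\ref{thm:main}. For Theorem~\ref{thm:refined}, we degenerate the relations to their quadratic parts using a parameter $t$. New zeros, unrelated to pencils, can appear at $t=0$. Proposition~\ref{prop:residual} shows that their contribution is killed by $t^{b_1(\overline X)-1}$, which accounts for the difference between the two parts of the theorem.

\section{Preliminaries}

Throughout, we write $n=b_1(X)$ and $2g=b_1(\overline X)$. We choose a base point lying on a general fibre of every pencil.

\subsection{The bigraded Lie algebra of a variety}\label{sec:lie}
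We use the following results of Morgan \cite[\S9]{Mo} and Hain \cite{Ha}, with the signs of Hodge types reversed. The complex Malcev Lie algebra of $G$ is the completion of a bigraded Lie algebra $\g$, which is functorial for pointed morphisms. There is a bigraded presentation
\[
\g=\LL(V)/(R),\qquad V=V_{10}\oplus V_{01}\oplus V_{11}\cong H_1(X,\C),\qquad \dim V_{10}=\dim V_{01}=g.
\]
Here $\LL(V)$ is the free Lie algebra, and the relations are sums of brackets whose two Hodge indices are at most $2$. We take for $R$ the sum of \emph{all} components of the ideal of relations with both indices at most $2$.

The \emph{weight} of an element is the sum of its Hodge indices. Thus $V$ has weights $1,2$ and $R$ has weights $2,3,4$. The word \emph{degree} refers to the grading in which all of $V$ has degree $1$.

Set $U=V^\vee=U_{10}\oplus U_{01}\oplus U_{11}$ and $S=\Sym(V)$, and let $\m\subset S$ be the ideal generated by $V$. The adjoint action makes $B:=\g'/\g''$ a finitely generated $S$-module, graded by weight. For the free Lie algebra this module is
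\[
\Omega=\Omega(V):=\ker\{V\otimes S\to S\},
\]
which is generated in degree $2$ by $\bw^2V$. In general $B=\Omega/S\cdot R$. We write $r_2+r_3+r_4$ for the decomposition by degree of the image in $\Omega$ of $r\in R$. For $a,b\in U$, the number $r(a,b)$ is obtained by evaluating the factor $S$ at $a$ and the factor $V$ at $b$.

The exponential map identifies the completion of the Alexander invariant $G'/G''\otimes\C$ with the $\m$-adic completion of $B$; see \cite[\S5]{DPS} and \cite{PS,Su26}. By Massey's formula \cite{Ma}, we obtain
\begin{equation}\label{eq:massey}
\theta_q(G)=\dim\m^{q-2}B/\m^{q-1}B\qquad\text{for }q\geq2.
\end{equation}

\subsection{Pencils}\label{sec:pencils}
For a pencil $f$, denote by $\g_f$, $V_f$ and $B_f$ the objects attached to $C_f$. They are quotients of $\g$, $V$ and $B$. We put
\[
\kk_f=\ker\{\g\to\g_f\},\qquad I_f=\ker\{V\to V_f\},\qquad P_f=V_f^\vee\subseteq U,\qquad m_f=\dim P_f\geq2.
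\]

\begin{theorem}\label{thm:known}
With this notation, the following hold.
\begin{enumerate}
\item One has $\supp B_f=P_f$ and $\supp B\subseteq\{0\}\cup\bigcup_fP_f$. The spaces $P_f$ meet pairwise only at $0$.
\item The Lie algebra $\kk_f$ is generated by its elements of weights $1$ and $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Away from the trivial character, the support of $G'/G''\otimes\C$ is the first characteristic variety of $X$. By Arapura's theorem \cite{Ar}, its positive-dimensional components through the trivial character are the tori $f^*H^1(C_f,\C^*)$. Their tangent spaces meet pairwise at $0$ by \cite[Theorem C]{DPS}. The weights being positive, $\supp B$ is determined by its formal germ at $0$. The same applies to $C_f$, and (1) follows.

If $F$ is a general fibre of $f$, the sequence $\pi_1(F)\to\pi_1(X)\to\pi_1^{\rm orb}(C_f)\to1$ is exact; see \cite[\S2]{CE}. The kernel of $\pi_1^{\rm orb}(C_f)\to\pi_1(C_f)$ is generated by torsion elements, and Malcev completion is right exact. Hence $\kk_f$ is the image of the bigraded Lie algebra of the smooth variety $F$, which proves (2).
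\end{proof}

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:refined} will follow from the next criterion.

\begin{lemma}\label{lem:criterion}
The formula \eqref{eq:formula} holds for a given $q\geq2$ provided that:
\begin{enumerate}
\item[\textup{(C1)}] the map $\m^{q-2}B\to\bigoplus_fB_f$ is injective;
\item[\textup{(C2)}] the map $\Sym^{q-2}V\to\bigoplus_f\Sym^{q-2}V_f$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Each map $B\to B_f$ is surjective. By (C2), every form of degree $q-2$ on $P_f$ extends to a form on $U$ vanishing on all the other spaces $P_{f'}$. Therefore $\m^{q-2}B\to\bigoplus_f\m^{q-2}B_f$ is surjective, and by (C1) it is an isomorphism. Tensor with $S/\m$ and apply \eqref{eq:massey}.
\end{proof}

We first dispose of small $n$. If $n\leq1$, both sides of \eqref{eq:formula} vanish. Let $n=2$. If there is a pencil $f$, then it is unique, $\g_f$ is free of rank two, and $\g\cong\g_f$. Otherwise $B$ has finite length. Here $\Omega$ is freely generated by $u\wedge v$, where $u,v$ is a bigraded basis of $V$. If $g=0$, this generator has type $(2,2)$, so $B=0$. If $g=1$, then $B$ is the quotient of $S$ by some of the monomials $1,u,v,uv$, so $\m B=0$. This proves Theorems~\ref{thm:main} and \ref{thm:refined} for $n\leq2$, and \emph{we assume $n\geq3$ from now on}.

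\subsection{Koszul complexes on the space of flags}\label{sec:koszul}
Consider the variety
\[
\Fl=\Fl(U):=\{(a,\Pi):\ 0\neq a\in\Pi\subseteq U,\ \dim\Pi=2\},\qquad \OO(1):=(\Pi/\C a)^\vee\cong\det\Pi^\vee .
\]
It is a $\C^*$-bundle over a flag variety of dimension $2n-3$. It is also the bundle of rank one quotients of $\Omega$ over $U\setminus\{0\}$. Write $\Pi^\perp=\ker\{V\otimes\OO\to\Pi^\vee\}$.

For a partition $\lambda$, Bott's theorem \cite[\S4.1]{We} computes the cohomology of $\mathbb S_\lambda\Pi^\perp\otimes\OO(l)$ in degree $p+l+|\lambda|$, for each $p\in\Z$, from the sequence
\begin{equation}\label{eq:bott}
\bigl(p,\ l-1,\ \lambda_1-2,\ \lambda_2-3,\ \ldots,\ \lambda_{n-2}-(n-1)\bigr).
\end{equation}
If two entries coincide, there is no cohomology. Otherwise only $H^j$ is non-zero, where $j$ is the number of pairs of entries in increasing order, which we call \emph{inversions}. This group is $\mathbb S_\beta V$, where $(\beta_1,\beta_2-1,\ldots,\beta_n-n+1)$ is the decreasing rearrangement of \eqref{eq:bott}. In particular, $H^0(\OO)=S$ and $H^0(\OO(1))=\Omega$.

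\begin{lemma}\label{lem:bott}
For $j\geq1$, all degrees and all weights occurring in $H^j(\Fl,\OO(-j))$ are at most $n-4-2j$. This group vanishes for $j>2n-3$.
\end{lemma}

\begin{proof}
The sequence \eqref{eq:bott} is $(p,-j-1,-2,\ldots,1-n)$. If its entries are distinct, then $j\geq n-1$, and the second entry forms $n-2$ inversions with the later ones. To reach $j$ inversions we need $p\leq-n$. If $p>-j-1$, then $j=2n-4$ and $p-j\leq n-4-2j$. If $p<-j-1$, then $j=2n-3$ and $p-j\leq-2-2j$. In both cases $\beta_1<0$, so $\mathbb S_\beta V$ is a summand of a tensor power of $V^\vee$. Its weights are therefore bounded above by its degree.
\end{proof}

We use two Koszul complexes. The first, $\KK$, is attached to the map $R\to\Omega=H^0(\OO(1))$. It has terms $\KK^{-k}=\bw^kR\otimes\OO(-k)$ and is graded by weight. We denote by $Z\subseteq\Fl$ the zero scheme of $R$.

The second, $\widetilde\KK$, lives on $\Fl\times\Aff$ and is attached to the sections
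\[
\tilde r:=r_2+t\,r_3+t^2r_4\in\Omega[t],\qquad r\in R.
\]
It is graded by degree, where $\deg t=-1$ and $R$ is placed in degree $2$. We denote by $\widetilde Z$ the zero scheme of these sections, and by $\widetilde B$ the quotient of $\Omega[t]$ by the $S[t]$-submodule they generate. For $q\geq2$, setting $t=1$ maps the degree $q$ part of $\widetilde B$ onto $\m^{q-2}B$.

\begin{proposition}\label{prop:edge}
The natural maps to hypercohomology have the following properties.
\begin{enumerate}
\item $B\to\HH^0(\KK(1))$ is injective in weights $\geq5n-5$, and $S\to\HH^0(\KK)$ is surjective in weights $\geq5n-9$.
\item $\widetilde B\to\HH^0(\widetilde\KK(1))$ is injective in degrees $\geq n-1$, and $S[t]\to\HH^0(\widetilde\KK)$ is surjective in degrees $\geq n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the spectral sequence $E_1^{-k,j}=\bw^kR\otimes H^j(\OO(e-k))\Rightarrow\HH^{j-k}(\KK(e))$. For $e=1$ we have $E_2^{0,0}=B$. The later differentials into this term start from subquotients of $\bw^{j+1}R\otimes H^j(\OO(-j))$, with $j\geq1$. By Lemma~\ref{lem:bott}, these have weights at most $4(j+1)+n-4-2j\leq5n-6$. For $e=0$, the cokernel of $S\to\HH^0(\KK)$ is filtered by subquotients of $\bw^jR\otimes H^j(\OO(-j))$, with $j\geq1$. These have weights at most $5n-10$.

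For $\widetilde\KK$ the same groups occur, tensored with $\C[t]$. As $R$ has degree $2$ and $t$ has negative degree, their degrees are at most $n-2$ and $n-4$, respectively.
\end{proof}

We record three standard facts, valid for both complexes. Let $Y$ be an open and closed subscheme of the zero scheme, and let $\cH_j$ be the $j$-th Koszul homology sheaf.
\begin{enumerate}
\item[(K1)] A partition of the zero scheme into such subschemes splits the group $\HH^0$ of the $e$-th twist of the complex into a direct sum of graded modules, denoted $\HH(Y,e)$.
\item[(K2)] The sheaves $\cH_j$ are killed by the ideal of the zero scheme. The module $\HH(Y,e)$ has a finite decreasing filtration whose $j$-th graded piece is a subquotient of $H^j(Y,\cH_j(e))$, for $j\geq0$. Projection to the piece $j=0$ is restriction of sections to $Y$.
\item[(K3)] If the scheme $Y$ is smooth, with conormal bundle $\cN^\vee$, then $\cH_j|_Y=\bw^j\cF$, where $\cF$ is the kernel of the surjection $R\otimes\OO_Y(-1)\to\cN^\vee$.
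\end{enumerate}
The first two come from the spectral sequence $H^i(\cH_j(e))\Rightarrow\HH^{i-j}$. The third holds because, after a local change of basis, the equations consist of a regular sequence followed by zeros.

\section{A linear bound for arbitrary varieties}

In this section we use the complex $\KK$ and the grading by weight.

\subsection{The kernel attached to a pencil}
The next lemma replaces the separability of resonance components. Write $B'_f=\ker\{B\to B_f\}$.

\begin{lemma}\label{lem:kernel}
For $k\geq1$, every element of $B'_f$ of weight at least $2k+3$ lies in $I_f^k\cdot B'_f$.
\end{lemma}

\begin{proof}
Since $\g''\to\g_f''$ is surjective, $B'_f$ is the image of $\kk_f\cap\g'$. By Theorem~\ref{thm:known}(2), every element of $\kk_f$ of weight at least $5$ lies in $[\kk_f,[\kk_f,\kk_f]]$. The image of $\kk_f$ in $V$ is $I_f$, so the statement holds for $k=1$. The general case follows by induction, because $I_f$ has weights at most $2$.
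\end{proof}

\begin{corollary}\label{cor:Z}
The scheme $Z$ is a disjoint union of open and closed subschemes $Z_f$, indexed by the pencils. The scheme $Z_f$ maps onto $P_f\setminus\{0\}$, and is isomorphic over $U$ to a closed subscheme of $\Fl(P_f)$. Moreover,
\begin{equation}\label{eq:nilpotent}
I_f^{\,2m_f-2}\cdot\HH(Z_f,1)=0 .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:kernel}, the module $B'_f/I_fB'_f$ has finite length. Hence $\supp B'_f$ meets $P_f$ at most at the origin. Together with Theorem~\ref{thm:known}(1), this shows that $B\to\bigoplus_fB_f$ is an isomorphism over $U\setminus\{0\}$.

Now $Z$ is the scheme of rank one quotients of $B$ over $U\setminus\{0\}$. We let $Z_f$ be the corresponding scheme for $B_f$. The module $B_f$ is a quotient of $\Omega(V_f)$ with support $P_f$, which gives the first assertions. In particular, $I_f$ vanishes on $Z_f$, and $Z_f$ is affine over a variety of dimension $2m_f-3$. The filtration in (K2) therefore has at most $2m_f-2$ non-zero graded pieces, each killed by $I_f$.
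\end{proof}

\subsection{The Chen ranks formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\geq5n-5$. We check the two conditions of Lemma~\ref{lem:criterion}.

\smallskip
\noindent\emph{Condition \textup{(C1)}.} The module $\m^{q-2}B$ has weights at least $q$. Let $\phi\in\bigcap_fB'_f$ be an element of $B$ of weight $w\geq5n-5$, and fix a pencil $f$. If $m_f=n$, then $I_f=0$, and $\phi=0$ by Lemma~\ref{lem:kernel}. If $m_f\leq n-1$, then $w\geq4m_f-1$, so $\phi\in I_f^{2m_f-2}B$ by the same lemma. By \eqref{eq:nilpotent}, the image of $\phi$ in $\HH(Z_f,1)$ is zero. As this holds for all $f$, we conclude from (K1) and Proposition~\ref{prop:edge}(1) that $\phi=0$.

\smallskip
\noindent\emph{Condition \textup{(C2)}.} Fix $f$, and let $h\in S$ have weight at least $5n-9$. By Proposition~\ref{prop:edge}(1), there is $h'\in S$ having the same image as $h$ in $\HH(Z_f,0)$, and image zero in the other summands. Restricting to $Z$, we see that $h'$ equals $h$ on $P_f$ and vanishes on every other $P_{f'}$. Hence $S\to\bigoplus_f\Sym(V_f)$ is surjective in weights $\geq5n-9$. This map also preserves degrees, and a monomial of degree $q-2$ has weight at least $q-2\geq5n-9$.
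\end{proof}

\section{Varieties without irrational pencils}

Throughout this section $X$ has no irrational pencil, which is automatic if $g=0$. We use the complex $\widetilde\KK$ and the grading by degree.

For each pencil, $\g_f=\LL(V_f)$ is free on generators of type $(1,1)$. The bigraded map $\LL(V)\to\LL(V_f)$ is thus induced by the linear map $V\to V_f$. Consequently,
\[
P_f\subseteq U_{11},\qquad B_f=\Omega(V_f),\qquad Z_f=\Fl(P_f)\subseteq\Fl,
\]
and each of $r_2,r_3,r_4$ vanishes on $Z_f$, for all $r\in R$. We put $\widetilde Z_f=Z_f\times\Aff\subseteq\widetilde Z$.

\subsection{The contribution of a pencil}
The following is a variant of the vanishing theorem in \cite{AFRS2}. We prove it by computing with the excess bundle $\cF$.

\begin{proposition}\label{prop:pencil}
The smooth scheme $\widetilde Z_f$ is open and closed in $\widetilde Z$, and the restriction map $\HH(\widetilde Z_f,1)\to B_f[t]$ is injective in degrees $\geq n-1$.
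\end{proposition}

\begin{proof}
Write $I=I_f$ and $m=m_f$. Each $r_2$ lies in $I\wedge V$, so there is a map
\[
R\longrightarrow(I\wedge V)/\bw^2I=I\otimes V_f .
\]
This map is surjective. Indeed, if $u\in I$ is bihomogeneous and $v\in V_{11}$, then $[u,v]\in\kk_f$ has weight at least $3$. By Theorem~\ref{thm:known}(2) it lies in $[\kk_f,\kk_f]$. This gives $r\in R$ with $r_2\in u\wedge v+\bw^2I$.

Every monomial of $r_3$ or $r_4$ has at least two factors of weight $1$. These belong to $I$, so $r_3$ and $r_4$ vanish to second order along $Z_f$. The derivative of the equations along $\widetilde Z_f$ is therefore the composite
\[
R\otimes\OO\longrightarrow I\otimes V_f\otimes\OO\longrightarrow I\otimes\Pi^\vee\cong\cN^\vee(1).
\]
It is surjective, and the first assertion follows from Nakayama's lemma. Moreover, $\cF(1)$ is an extension of $I\otimes\Pi^\perp$ by a trivial bundle generated in degree $2$, where now $\Pi^\perp\subseteq V_f\otimes\OO$.

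By (K2) and (K3), it remains to show that $H^j(Z_f,(\bw^j\cF)(1))$ vanishes in degrees $\geq n-1$ for $j\geq1$; the variable $t$ only lowers degrees. By Cauchy's formula, $(\bw^j\cF)(1)$ is filtered by copies of $\mathbb S_\lambda\Pi^\perp\otimes\OO(1-j)$, with degrees raised by $2j-|\lambda|$, where
\[
|\lambda|\leq j\qquad\text{and}\qquad\lambda_1\leq\dim I=n-m .
\]
The cohomology in total degree $p+j+1$ is governed by the sequence
\[
\bigl(p,\ -j,\ \lambda_1-2,\ \ldots,\ \lambda_{m-2}-(m-1)\bigr).
\]
Suppose that its entries are distinct and that it has $j$ inversions. If $p<-j$, the total degree is at most $0$. Otherwise $j=s_1+s_2$, where $s_1$ and $s_2$ count those of the last $m-2$ entries which exceed $p$ and $-j$, respectively. If $s_2=j$, then $\lambda_j\geq2$, contradicting $|\lambda|\leq j$. Hence $s_1\geq1$, and $p\leq\lambda_{s_1}-s_1-2$. We obtain
\[
p+j+1\leq(n-m-2)+s_2+1\leq n-3.\qedhere
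\]
\end{proof}

\subsection{The residual zeros}
Let $Y$ be the complement of $\bigsqcup_f\widetilde Z_f$ in $\widetilde Z$. It is an open and closed subscheme. For $t\neq0$, we have $(a,\Pi,t)\in\widetilde Z$ if and only if $(ta,\Pi)\in Z$. By Corollary~\ref{cor:Z}, all points of $Y$ therefore have $t=0$.

\begin{lemma}\label{lem:types}
The following hold, as do the statements obtained by exchanging the Hodge indices.
\begin{enumerate}
\item Let $\Pi\subseteq U_{10}\oplus U_{11}$ be a plane on which $r_2$ vanishes for all $r\in R$ with first Hodge index $2$. Then $\Pi\subseteq P_f$ for some $f$.
\item Let $0\neq\alpha\in U_{10}$ and $b\in U_{01}\oplus U_{11}$. If $r(\alpha,b)=0$ for all $r\in R$ of types $(1,1)$ and $(2,1)$, then $b=0$.
\item If $(a,\Pi,0)\in Y$, then $\Pi=\langle\alpha,\beta\rangle$ for some $\alpha\in U_{10}$ and $\beta\in U_{01}$.
\end{enumerate}
\end{lemma}

\begin{proof}
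A monomial which does not vanish on $U_{10}\oplus U_{11}$ has first Hodge index equal to its degree. In (1), all of $R$ therefore vanishes on $\Pi$, and Corollary~\ref{cor:Z} applies.

In (2), relations with second Hodge index different from $1$ vanish at $(\alpha,b)$ automatically. If $b\neq0$, then $(\alpha,\langle\alpha,b\rangle)\in Z$. This is impossible, as every $P_f$ lies in $U_{11}$.

For (3), suppose that $\Pi\cap U_{01}=0$. If $r$ has first Hodge index $2$, then $r_2\in\bw^2(V_{10}\oplus V_{11})$. Thus (1) applies to the projection of $\Pi$ to $U_{10}\oplus U_{11}$, and shows that this projection lies in $U_{11}$. Hence $\Pi\subseteq U_{01}\oplus U_{11}$, and the symmetric form of (1) gives $\Pi\subseteq P_f$, contrary to the definition of $Y$. So $\Pi$ meets $U_{01}$ non-trivially, and by symmetry it also meets $U_{10}$.
\end{proof}

\begin{proposition}\label{prop:residual}
If $g=0$, then $Y$ is empty. If $g\geq1$, then $t^{2g-1}$ kills all elements of $\HH(Y,1)$ of degree at least $2g+1$.
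\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:types}(3). Assume $g\geq1$.

\smallskip
\noindent\emph{Step 1: $t$ belongs to the ideal of $Y$.} Consider a point of $Y$. By symmetry, we may assume that $\Pi=\langle\alpha,\beta\rangle$ and $a=\alpha+\mu\beta$, with $\mu\in\C$. Near this point, complete $a$ to a frame $(a,b)$ of $\Pi$, with $b=\beta$ at the point. Let $a_{11}$ and $b_{11}$ be the components of $a$ and $b$ in $U_{11}$. The equations $\tilde r(a,b)=0$ of weight $3$ form a homogeneous linear system in $(a_{11},b_{11},t)$, whose coefficients are polynomials in the other components of $a$ and $b$.

We claim that at the chosen point this system has only the trivial solution. Let $(c,c',\tau)$ be a solution. For $r$ of type $(2,1)$, the equation reads
\[
0=r_2(\alpha,c')+\tau\,r_3(\alpha,\beta)=r(\alpha,c'+\tau\beta).
\]
For $r$ of type $(1,1)$ we have $r(\alpha,c'+\tau\beta)=\tau\,r_2(\alpha,\beta)=0$, because the point lies on $Y$. Lemma~\ref{lem:types}(2) gives $c'=0$ and $\tau=0$. The equations of type $(1,2)$ now say that $r(\beta,c)=0$, and this also holds trivially in type $(1,1)$. By the symmetric form of Lemma~\ref{lem:types}(2), we get $c=0$.

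The matrix of the system thus has a left inverse near the point. Hence $t$ and all coordinates of $a_{11}$ and $b_{11}$ lie in the ideal of $Y$.

\smallskip
\noindent\emph{Step 2: $H^j(Y,\cH_j(1))$ vanishes in degrees $\geq2$ when $j\geq2g-1$.} At $t=0$ the equations involve only $\Pi$. As a set, $Y$ is therefore the preimage of a closed subset $\Sigma\subseteq\mathbb P(U_{10})\times\mathbb P(U_{01})$, and it is affine over a $\mathbb P^1$-bundle on $\Sigma$. If $\dim\Sigma<2g-2$, the claim follows for dimension reasons.

Assume now that $\Sigma$ is the whole product. Its normal space in the Grassmannian of planes in $U_{10}\oplus U_{01}$ is $U_{10}/\C\alpha\oplus U_{01}/\C\beta$. The derivatives of the equations of types $(2,0)$ and $(0,2)$ in the direction $(\alpha',\beta')$ are $r_2(\alpha,\alpha')$ and $r_2(\beta',\beta)$. By Lemma~\ref{lem:types}(1), they all vanish only when this direction is zero. Together with Step 1, this shows that the scheme $Y$ is smooth, so (K3) applies.

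We restrict to a fibre $\Pi\setminus\{0\}$ of $Y\to\Sigma$ and descend to $\mathbb P(\Pi)=\mathbb P^1$. A trivial bundle generated in degree $c$ descends to $\OO_{\mathbb P^1}(-c)$. Thus $\OO(1)=\det\Pi^\vee$ descends to $\OO_{\mathbb P^1}(-2)$, and $R\otimes\OO(-1)$ descends to a trivial bundle. The conormal bundle descends to the sum of a trivial bundle and of $\OO_{\mathbb P^1}(1)$, the latter coming from $t$. It follows that $\cF$ descends to a subbundle of degree $-1$ of a trivial bundle, that is, to the sum of $\OO_{\mathbb P^1}(-1)$ and a trivial bundle.

The degree $d$ part of $(\bw^j\cF)(1)$ is then a sum of line bundles of degrees $d-2$ and $d-3$ on each fibre. These have no $H^1$ when $d\geq2$. Since $\dim\Sigma=2g-2$, the claim follows from the Leray spectral sequence.

\smallskip
By Step 1, multiplication by $t^{2g-1}$ sends $\HH(Y,1)$ into step $2g-1$ of the filtration in (K2). By Step 2, that step is zero in degrees $\geq2$.
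\end{proof}

\subsection{The refined bounds}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Put $k=\max\{0,2g-1\}$. In both cases of the theorem, $q-k\geq n-1\geq2$.

\smallskip
\noindent\emph{Condition \textup{(C1)}.} Suppose that $\phi\in\m^{q-2}B$ maps to zero in every $B_f$, and lift it to $\tilde\phi\in\widetilde B$ of degree $q$. Setting $t=1$ is injective on the degree $q$ part of $B_f[t]$, so $\tilde\phi$ maps to zero in $B_f[t]$. By Proposition~\ref{prop:pencil}, it maps to zero in each $\HH(\widetilde Z_f,1)$. By Proposition~\ref{prop:residual}, the element $t^k\tilde\phi$ maps to zero in $\HH(Y,1)$ as well. It has degree $q-k\geq n-1$, so $t^k\tilde\phi=0$ by Proposition~\ref{prop:edge}(2). Setting $t=1$ gives $\phi=0$.

\smallskip
\noindent\emph{Condition \textup{(C2)}.} Fix $f$ and $h\in\Sym^{q-2}V$. As $q-2\geq n-3$, Proposition~\ref{prop:edge}(2) provides $h'\in S[t]$ of degree $q-2$ having the same image as $h$ in $\HH(\widetilde Z_f,0)$, and image zero in the other summands. Then $h'|_{t=0}\in\Sym^{q-2}V$ equals $h$ on $P_f$ and vanishes on every other $P_{f'}$.

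We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Surfaces attaining the bounds}

Let $\Lambda$ be $\Z$ or $\Z[\sqrt{-1}]$, and put $\GG=\C/\Lambda$. We refer to these as the \emph{toric} and the \emph{elliptic} case, and take $m\geq3$ and $m\geq5$, respectively. By the Chinese remainder theorem, we can choose distinct $e_1,\ldots,e_{m-1}\in\Lambda$ such that for every pair $i<j<m$ there is a prime number $p$ with
\begin{equation}\label{eq:crt}
e_i\equiv e_j\equiv0\pmod p\qquad\text{and}\qquad e_l\equiv1\pmod p\ \text{ for }l\neq i,j .
\end{equation}
In the toric case we take all $e_i$ positive. In the elliptic case we arrange that $e_1,\ldots,e_4$ lie on no real line or circle.

Set $\chi_i(x,y)=y-e_ix$ for $i<m$, and $\chi_m(x,y)=x$. Let $D_i\cong\GG$ be the kernel of $\chi_i\colon\GG^2\to\GG$. We define $X$ to be the blow-up of $\GG^2$ at the origin, with the strict transforms of $D_1,\ldots,D_m$ removed. Taking $x$ of order $p$ in \eqref{eq:crt}, we see that for $i<j<m$ the curves $D_i$ and $D_j$ have a common point lying on no other $D_l$.

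\begin{lemma}\label{lem:example}
The surface $X$ has no pencils. In the toric case it is a plane curve complement with $b_1(X)=m+1$. In the elliptic case $b_1(X)=m-1$ and $b_1(\overline X)=4$.
\end{lemma}

\begin{proof}
Suppose $f\colon X\to\mathbb P^1\setminus\{0,1,\infty\}$ is non-constant, and view it as a rational function on $\GG^2$. The divisors $f=0$, $f=1$ and $f=\infty$ are supported on $\bigcup D_i$, and no two have a common component. A point lying on two of them lies on the third. Hence at most one of them contains a curve $D_i$ with $i<m$, and so one of them is empty. We may assume that it is the polar divisor. Then $f$ is regular on $\GG^2$, and $f(0)\neq0,1$ because $X$ meets the exceptional curve. All the $D_i$ pass through the origin, so $f$ omits $0$ and $1$ on $\GG^2$. This contradicts Picard's theorem.

An irrational pencil can occur only in the elliptic case. It would extend to a morphism from $\GG^2$ onto an elliptic curve, some fibre of which, in the blow-up, misses $X$. That fibre contains some $D_i$, hence also the exceptional curve, which is a contradiction.

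In the toric case, take multiplicative coordinates $\xi$ and $1+(\xi-1)v$ on $\GG^2$. Then $X$ is the complement in the $(\xi,v)$-plane of the $m+1$ irreducible curves
\[
\xi=0,\qquad 1+(\xi-1)v=0,\qquad v=1+\xi+\cdots+\xi^{e_i-1}\quad(i<m).
\]
In the elliptic case, the class of $D_i$ is a fixed multiple of $d\chi_i\wedge d\overline\chi_i$. In suitable coordinates, the strict transforms have classes $(1,e_i,\bar e_i,|e_i|^2,1)$ for $i<m$, and $(0,0,0,1,1)$ for $i=m$. These span a space of dimension $5$, so the Gysin sequence gives $b_1(X)=4+(m-5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:example}, it suffices to prove that $\theta_{m-1}(G)\neq0$ in the toric case and $\theta_m(G)\neq0$ in the elliptic case.

The preimage of $\GG^2\setminus\bigcup D_i$ in $\C^2$ is the complement of the locally finite family of lines $\chi_i\in\Lambda$. Its first homology is free on the meridians. It is thus the module $M=\bigoplus_{i=1}^m\Z[\Lambda]$, on whose $i$-th summand the deck group $\Lambda^2$ acts through $\chi_i$. Adding the exceptional curves kills the submodule generated by $(1,\ldots,1)$. If $\overline M$ is the quotient, then $G$ has a metabelian quotient $Q$, with $H_1(Q)=H_1(X)$, fitting into an exact sequence
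\[
0\longrightarrow\overline M\longrightarrow Q\longrightarrow\Lambda^2\longrightarrow0 .
\]

Up to a scalar, the binary forms $\chi_i^{m-2}$ satisfy a unique linear relation $\sum c_i\chi_i^{m-2}=0$, and all the $c_i$ are non-zero. Map $\Z[\Lambda]$ to $\C[[z]]$ by $[\lambda]\mapsto\exp(\lambda z)$. For $h=(h_i)\in M$, let $\varepsilon(h)$ be the coefficient of $z^{m-2}$ in $\sum c_ih_i(z)$. The homomorphism $\varepsilon$ factors through $\overline M/J^{m-1}\overline M$, where $J$ is the augmentation ideal of $\Z[\Lambda^2]$. For $\gamma\in\Lambda^2$ we have
\[
\varepsilon\bigl(([\gamma]-1)^{m-2}h\bigr)=\sum_ic_i\,h_i(0)\,\chi_i(\gamma)^{m-2}.
\]
If the numbers $h_i(0)$ are not all equal, this is non-zero for some $\gamma$. In that case $([\gamma]-1)^{m-2}h$ has infinite order in the nilpotent metabelian group $N=Q/J^{m-1}\overline M$. This element belongs to $\Gamma_{m-1}(N)$, and it belongs to $\Gamma_m(N)$ if the class of $h$ lies in $[Q,Q]$.

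In the elliptic case such an $h$ can be found in $[Q,Q]$. Indeed, $\overline M/J\overline M=\Z^m/\Z(1,\ldots,1)$ has rank $m-1$, while its image in $H_1(Q)$ has rank $m-5$.

Finally, in a finitely generated nilpotent group, $\Gamma_q$ is finite whenever $\Gamma_q/\Gamma_{q+1}$ is finite. Hence $\theta_{m-1}(N)\neq0$ in the toric case and $\theta_m(N)\neq0$ in the elliptic case. Since $N$ is a quotient of $G/G''$, the same holds for $G$.
\end{proof}

\end{document}
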